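# A converse to the theorem of Kodaira and Campana–Păun

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a connected projective manifold of dimension $n\ge2$, with a Kähler form $\omega$ of total volume $\int_X\omega^n=1$. A holomorphic map $\varphi:\mathbb C^n\to X$ is *non-degenerate* if it has rank $n$ somewhere, and $X$ is *dominable* if such a map exists. We write $\Delta_r\subset\mathbb C^n$ for the polydisc of radius $r$, and put
$$\deg(\varphi|\Delta_r)=\int_{\Delta_r}\varphi^*\omega^n,\qquad \deg\varphi=\lim_{r\to\infty}\deg(\varphi|\Delta_r).$$
Thus $\deg\varphi$ is the average number of preimages of a point.

Kodaira [11] showed that a non-degenerate map with $\deg(\varphi|\Delta_r)=o(r^{2n})$ forces the plurigenera of $X$ to vanish. Campana and Păun [5], using [2], showed that $X$ is then uniruled. We prove that this is the only restriction.

**Theorem 1.** *The following conditions are equivalent.*

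1. *$X$ is dominable and uniruled.*
2. *There is a non-degenerate map $\varphi:\mathbb C^n\to X$ with $\deg(\varphi|\Delta_r)=o(r^{2n})$.*
3. *There is a non-degenerate map $\varphi:\mathbb C^n\to X$ with $\deg\varphi<\infty$.*

*When they hold, every non-degenerate map $\mathbb C^n\to X$ is a locally uniform limit of maps of finite degree.*

Let $R(X)$ be the rational quotient of $X$ ([4], [12]). The Question in [5, §1] asks whether $\deg(\varphi|\Delta_r)=o(r^{2p})$ forces every $p$-dimensional meromorphic image of $X$ to be uniruled. This would give $\dim R(X)<p$, and finite degree would imply rational connectedness. For the characteristic function a statement of this kind is true: order less than $2$ implies rational connectedness, by Noguchi–Winkelmann [14] for surfaces and Campana–Winkelmann [6] in general. For the degree, Theorem 1 shows that it fails.

**Corollary.** *For every dominable projective manifold $Y$, the product $Y\times\mathbb P^1$ receives a non-degenerate entire map of finite degree. Taking for $Y$ a product of elliptic curves answers the Question of [5] negatively for all $1\le p<n$.*

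Recall that $X$ is *Oka* if holomorphic maps to $X$, defined near compact convex subsets of Euclidean spaces, can be approximated there by entire maps [7]. Forstnerič [8] proved that such an $X$ is the image of a holomorphic surjection from $\mathbb C^n$. We determine the infimum of the degrees of these surjections.

**Theorem 2.** *Suppose that $X$ is Oka. If $X$ is uniruled, then for every $\varepsilon>0$ there is a holomorphic surjection $\varphi:\mathbb C^n\to X$ with $\deg\varphi<1+\varepsilon$. Otherwise every such surjection has infinite degree.*

In the first case, every point outside a set of volume less than $\varepsilon$ has exactly one preimage. By the recent preprints [1] and [15], the theorem applies to all rationally connected manifolds, rational or not, and to the product of any projective K3 surface with $\mathbb P^1$.

The dimension of $R(X)$ can nevertheless be read from entire maps, if one uses the smaller minors of the differential. Let $j_p(\varphi)$ be the operator norm of $\Lambda^pd\varphi$, and let $d\lambda$ be Lebesgue measure. Then $\varphi^*\omega^n$ is a constant multiple of $j_n(\varphi)^2d\lambda$.

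**Theorem 3.** *Suppose that $X$ is dominable, and let $1\le p\le n$ and $0<q<1$. Then $\dim R(X)<p$ if and only if there is a non-degenerate map $\varphi:\mathbb C^n\to X$ with $j_p(\varphi)\in L^q(\mathbb C^n)$.*

The existence statements come from the following approximation theorem, and from a variant of its proof when $p=1$.

**Theorem 4.** *Let $2\le p\le n$ with $p>\dim R(X)$. Let $q>0$, with $q<1$ if $p<n$. Let $\varphi:\mathbb C^n\to X$ be non-degenerate, $K$ a compact polydisc centred at $0$, $\chi$ a positive continuous function on $\mathbb C^n$, and $\varepsilon>0$. There is a non-degenerate map $F:\mathbb C^n\to X$, arbitrarily $C^1$-close to $\varphi$ on $K$, such that*
$$\int_{\mathbb C^n\setminus K}\chi\,j_p(F)^q\,d\lambda<\varepsilon .$$

To prove it, we embed a large polydisc in $\mathbb C^n$ so that it leaves a neighbourhood of $K$ through a thin tube around a long loop. The loop can avoid the places where the rational curves of $X$ degenerate. Inside the tube we slide along rational curves from the given map to a map of rank less than $p$. That map extends at no cost.

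Several ingredients are borrowed. Polynomial source coordinates with thin boundary fibres were used in [15] and [1] to prove the Oka property. The shears are those of the Fatou–Bieberbach constructions [16]. Lemma 1 adapts Kollár's smoothing of a comb with conjugate teeth [13]. Lemma 2 is the usual gluing of sprays ([7], [1]).

Our maps are not claimed to be injective, and we do not decide which manifolds contain a copy of $\mathbb C^n$. Nor do we characterize dominability, which is not a birational invariant [17].

## 1. Slow growth and the rational quotient

Put $m=\dim R(X)$. The following lower bound is the argument of [5, §1], applied to $R(X)$; compare [6].

**Proposition 1.** *Let $1\le p\le m$ and $q>0$. For every non-degenerate $\varphi:\mathbb C^n\to X$ there is $c>0$ such that $\int_{\Delta_r}j_p(\varphi)^qd\lambda\ge cr^{2n}$ for $r\ge1$.*

**Proof.** A smooth projective model $Y$ of $R(X)$ is not uniruled [9], so $K_Y$ is pseudo-effective [2]. Pull $K_Y$ back to a resolution of $X\dashrightarrow Y$ and push it down to $X$. This gives a pseudo-effective line bundle $\mathcal L$ and a non-zero section $\theta$ of $\Omega_X^m\otimes\mathcal L^{-1}$.

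Give $\mathcal L$ a singular metric with plurisubharmonic local weights. Then $v=\log\|\varphi^*\theta\|$ is plurisubharmonic on $\mathbb C^n$. It is not identically $-\infty$, because the image of $\varphi$ contains an open set. The weights are locally bounded above, so $e^v\le Cj_m(\varphi)$.

Comparing singular values gives $j_m^{1/m}\le j_p^{1/p}$. Hence $e^{pqv/m}\le C'j_p(\varphi)^q$. The left side is plurisubharmonic, so its mean over $\Delta_r$ is positive and non-decreasing in $r$. ∎

## 2. Proof of Theorem 4

**2.1.** Fix $p,q,\varphi$ as in the theorem and put $k=n-p+1$. Thus $1\le k\le n-m$ and $k<n$. Write
$$I(f,Z)=\int_Zj_p(f)^q\,d\lambda .$$
All polydiscs in this section are centred at $0$. A non-degenerate map $f$, holomorphic near a compact polydisc $K$, is *admissible on $K$* if $f=\varphi\circ\psi$ near the distinguished boundary of $K$, for some holomorphic map $\psi$ to $\mathbb C^n$.

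**Proposition 2.** *Let $f$ be admissible on $K$, and let $K'$ be obtained by increasing one radius of $K$. There are maps $F$ admissible on $K'$, arbitrarily $C^1$-close to $f$ on $K$, with $I(F,K'\setminus K)$ arbitrarily small.*

This implies Theorem 4. Exhaust $\mathbb C^n$ by polydiscs $K=K_0\subset K_1\subset\cdots$, increasing one radius at a time. Starting with $f_0=\varphi$, construct $f_i$ admissible on $K_i$ such that
$$\int_{K_l\setminus K_{l-1}}\chi\,j_p(f_i)^q\,d\lambda<2^{-l-1}\varepsilon\qquad(1\le l\le i).$$
At each step the earlier inequalities persist if the approximation is close enough. With sufficiently small summable errors, the $f_i$ converge to the required map.

The proof of Proposition 2 occupies 2.2–2.9.

**2.2.** We first construct single-valued families of rational curves.

**Lemma 1.** *Let $1\le k\le n-m$. There are a dense affine open set $X^\circ\subset X$ and pointwise independent regular vector fields $\xi_1,\dots,\xi_k$ on $X^\circ$ with the following property. For each compact $Z\subset X^\circ$ and all small $\epsilon>0$, there are a neighbourhood $O$ of $Z$ and holomorphic maps $S_j:O\times\mathbb P^1\to X$ such that*
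$$S_j(y,0)=S_j(y,\infty)=y,\qquad \partial_tS_j(y,0)=\epsilon\,\xi_j(y)+O(\epsilon^2),$$
*the estimate being uniform on $Z$.*

**Proof.** We use standard facts on rational curves from [12, II.3, IV.3, IV.5]. A general fibre of the rational quotient is a rationally connected manifold of dimension $n-m$ with trivial normal bundle. Deforming a very free curve in it gives $k$ curves with a common origin and independent initial velocities. They are free in $X$, and evaluation at $0$ is smooth at a free curve.

Taking étale local sections of the evaluation map, we obtain an étale morphism $e:W\to X$, with $W$ possibly disconnected, and a morphism $T:W\times\mathbb P^1\to X$ with $T(\tilde y,0)=e(\tilde y)$. For general $y$, the vectors $\alpha(\tilde y)=\partial_tT(\tilde y,0)$, for $\tilde y\in e^{-1}(y)$, span a space of dimension at least $k$.

Restrict to a dense affine open set $X^\circ$ over which $e$ is finite and which has an étale map to $\mathbb C^n$. After shrinking it, we can choose a regular function $\tau$ on $W$ injective on each fibre. We can also choose nowhere vanishing regular functions $b_j$ on $W$ such that the fields
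$$\xi_j(y)=\sum_{e(\tilde y)=y}b_j(\tilde y)\alpha(\tilde y)$$
are pointwise independent.

Use the étale coordinates to write $y+c$ and $\tilde y+c$ for small $c\in\mathbb C^n$. For $y$ near $Z$ and small $c,t$,
$$T(\tilde y+c,t)=y+c+t\,\mathcal A(\tilde y,c,t),\qquad \mathcal A(\tilde y,0,0)=\alpha(\tilde y).$$
Choose $r>0$ such that the values of $\tau$ on each of these fibres are more than $4r$ apart.

Let $\beta$ be a bounded holomorphic $\mathbb C^n$-valued function on the union of the annuli $r<|t-\tau(\tilde y)|<2r$. Laurent expansion gives a unique decomposition $\beta=\beta^--\beta^+$. Here $\beta^-$ is holomorphic outside the closed discs of radius $r$ and vanishes at $\infty$, while $\beta^+$ is holomorphic on the discs of radius $2r$. Both have norm at most $C\|\beta\|_\infty$.

Fix $j$ and put $\tilde t=\epsilon b_j(\tilde y)/(t-\tau(\tilde y))$. On the annulus attached to $\tilde y$, impose
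$$\beta=\tilde t\,\mathcal A(\tilde y,\beta^+,\tilde t).$$
For small $\epsilon$ the right side is a contraction of a small ball. Its unique fixed point is $O(\epsilon)$, depends holomorphically on $y$, and does not depend on an ordering of the fibre.

The maps $y+\beta^-$ and $T(\tilde y+\beta^+,\tilde t)$ agree on the annuli. They define a map $\mathbb P^1\to X$ sending $\infty$ to $y$, and
$$\beta^-(t)=\epsilon\sum_{\tilde y}\frac{b_j(\tilde y)\alpha(\tilde y)}{t-\tau(\tilde y)}+O(\epsilon^2).$$
Substituting $t+1/t$ for $t$ gives $S_j$. ∎

**2.3.** The next lemma will be used twice.

**Lemma 2.** *Let $\Omega\subset\mathbb C^n$ be a bounded, smooth, strongly convex domain. Suppose $\Omega=A\cup B$, with $A,B$ open and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$, and put $C=A\cap B$. There is $\delta>0$ with the following property.*

*Let $U_N(\zeta,v)$ and $V_N(\zeta,v)$ be holomorphic maps from a fixed neighbourhood of $\overline C\times\{0\}\subset\mathbb C^n\times\mathbb C^n$ to an $n$-dimensional Hermitian manifold, converging uniformly to $U$ and $V$. Suppose that on $\overline C\times\{0\}$ we have $U=V$, the map $\partial_vU$ is invertible, and $\|(\partial_vU)^{-1}\partial_vV-\mathrm{Id}\|\le\delta$.*

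*Then for large $N$ there are holomorphic maps $a_N:A\to\mathbb C^n$ and $b_N:B\to\mathbb C^n$ such that*
$$U_N(\zeta,a_N(\zeta))=V_N(\zeta,b_N(\zeta))\qquad(\zeta\in C).$$
*Their sup norms are $O\big(\sup_C\operatorname{dist}(U_N(\cdot,0),V_N(\cdot,0))\big)$.*

**Proof.** On $\Omega$ the equation $\bar\partial$ has a linear solution operator bounded in sup norm [10]. With a cut-off function, it gives operators $R_A,R_B$ from bounded holomorphic maps on $C$ to those on $A$ and $B$, with $R_Ag-R_Bg=g$. Let $c_0$ bound their norms, and take $\delta=1/(4c_0)$.

For a small fixed $r$ and large $N$, the inverse function theorem gives $V_N(\zeta,v)=U_N(\zeta,v+\gamma_N(\zeta,v))$ on $C\times\{|v|\le r\}$, with $\|\partial_v\gamma_N\|\le2\delta$. The number $e_N=\sup|\gamma_N(\cdot,0)|$ is at most a constant times the distance in the statement.

The map $g\mapsto\gamma_N(\cdot,R_Bg)$ is a contraction of the closed ball of radius $2e_N$. At its fixed point, take $a_N=R_Ag$ and $b_N=R_Bg$. ∎

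**2.4.** We turn to Proposition 2. Permuting and rescaling the coordinates changes $I$ by bounded factors. So we may write $\zeta=(z,w_2,\dots,w_n)$ and assume
$$K=\overline\Delta_1,\qquad K'=\{|z|\le R,\ |w|\le1\},\qquad R>1,$$
where $|w|$ is the maximum norm. Fix $C_0$ with $j_p(f)^q<C_0$ near $K$.

Choose $1<\rho_0<\rho_1<\rho<R$, with $\rho$ as close to $1$ as we wish. Then $f$ is holomorphic near $\overline\Delta_\rho$, and $f=\varphi\circ\psi$ on a connected neighbourhood $\mathcal V$ of $\{1\le|x_j|\le\rho\text{ for all }j\}$.

Call $x\in\mathcal V$ *good* if $f(x)\in X^\circ$, the differential $df_x$ is invertible, and
$$\xi_1,\dots,\xi_k,\ \partial_{k+1}f(x),\dots,\partial_nf(x)$$
is a basis of $T_{f(x)}X$. The other points form an analytic set. Let $\mathbb T\subset\mathbb C^{n-1}$ be the torus with all radii $\rho$. After an arbitrarily small perturbation of $f$, and a slight shrinking of $\mathcal V$, we may assume:

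$(*)$ *For every $y\in\mathbb T$, the annulus $\{y\}\times\{\rho_1\le|u|\le\rho\}$ has only finitely many points that are not good.*

To see this, consider $f\circ P$, where $P$ is a polynomial map of degree at most $2n$ close to the identity. A point $x$ fails to be good for $f\circ P$ exactly when $(P(x),dP_x)$ lies in a fixed proper analytic subset of $\mathcal V\times M_n(\mathbb C)$.

Fix distinct points $u_1,\dots,u_n$ of the annulus. By Hermite interpolation, the $1$-jets of $P$ at the points $(y,u_i)$ vary independently. So the pairs $(y,P)$, with $y$ near $\mathbb T$, for which none of these points is good form an analytic set of codimension at least $n$. Since $y$ has only $n-1$ coordinates, its projection to the space of $P$ has measure zero. For any other $P$, every annulus contains a good point, which proves $(*)$.

**2.5.** For a large integer $M$, define a polynomial automorphism $\Psi(z,w)=x$ by
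$$x_1=z,\qquad x_j=w_j+(x_{j-1}/\rho)^M\quad(2\le j\le n).$$
Its Jacobian is $1$, and $\Psi\to\mathrm{Id}$ near $K$ as $M\to\infty$. Put $u=x_n$. From now on $|w|\le\rho_0$.

Descending induction on $j$ gives two facts for large $M$:

- If $|u|\le\rho$, then $|x_j|\le\rho_M:=\rho(3\rho)^{1/M}$ for all $j$.
- If $|u|>\rho_1$, then $|x_j|\ge\rho(\rho_1-\rho_0)^{1/M}>\rho_1$ for $j<n$.

We take $M$ so large that $\rho_M<R$ and $f$ is holomorphic near $\overline\Delta_{\rho_M}$, with $j_p(f)^q<C_0$ there.

Put $L=M^{n-1}$ and $\Sigma=\mathbb C/2\pi iL\mathbb Z$. For $\operatorname{Re}s>\log\rho_1$, set
$$l_n=s,\qquad l_{j-1}=\log\rho+\frac{l_j+\operatorname{Log}(1-w_je^{-l_j})}{M},\qquad x_j(s,w)=e^{l_j}.$$
The $L$ values of $s\in\Sigma$ with $e^s=u$ give the $L$ distinct solutions $x$ with prescribed $(u,w)$. Hence $(s,w)$ are global coordinates on the region $|u|>\rho_1$ of the source.

On the strip $\log\rho_1<\operatorname{Re}s\le\log\rho$ we have
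$$|x_j|=\rho+O(1/M),\qquad d_{(s,w)}x_j=O(1/M)\qquad(j<n).\tag{1}$$
The second estimate follows from $dx_{j-1}=x_{j-1}(dx_j-dw_j)/(M(x_j-w_j))$. In particular $x(s,w)=x(s,0)+O(1/M)$.

**2.6.** We now find a band around $\Sigma$ on which $x(s,0)$ is good, with bounds independent of $M$. Fix a compact interval $J\subset(\log\rho_1,\log\rho)$ of positive length. By $(*)$, for each $y\in\mathbb T$ there are $\ell(y)\in J$ and $\theta(y)\in[0,1]$ such that $(y,e^s)$ is good for all $s$ in
$$D_y=\{\operatorname{Re}s=\ell(y)\}\cup\{\operatorname{Re}s\in J,\ \operatorname{Im}s\equiv\theta(y)\bmod2\pi\}.$$
Goodness is an open condition and $\mathbb T$ is compact. So we can make these choices, and find $\eta\in(0,1)$ and a compact set $G$ of good points, such that
$$|y'-y|\le\eta,\quad\operatorname{dist}(s,D_y)\le2\eta\quad\Longrightarrow\quad(y',e^s)\in G .$$
We take $\eta$ so small that $J$ is at distance more than $2\eta$ from $\log\rho_1$ and $\log\rho$.

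By (1), for each $\nu\in\mathbb Z/L\mathbb Z$ there is $y_\nu\in\mathbb T$ within $O(1/M)$ of the first $n-1$ coordinates of $x(s,0)$, for all $s$ in the strip with $|\operatorname{Im}s-2\pi\nu|\le10$. Put $\theta_\nu=2\pi\nu+\theta(y_\nu)$.

Let $\ell_M$ be the continuous $2\pi L$-periodic function which equals $\ell(y_\nu)$ on $[\theta_\nu+\eta,\theta_{\nu+1}-\eta]$ and is affine on the remaining intervals. Put
$$h(s)=\operatorname{Re}s-\ell_M(\operatorname{Im}s).$$
The Lipschitz constant of $h$ is bounded independently of $M$. By construction,
$$x(s,0)\in G\quad\text{on}\quad\Gamma=\{|h|\le\eta\}.\tag{2}$$
The complement in $\Sigma$ of any band $\{|h|\le\eta'\}$ has two components, each containing an end. Runge approximation by functions holomorphic on $\Sigma$ therefore holds on these bands, also with parameters in a polydisc.

We regard $h$ as a continuous function of $\zeta$, replacing it by $\max(h,-2\eta)$ where $|u|>\rho_1$ and by $-2\eta$ elsewhere. Then $h=-2\eta$ on $K$. Also $h>\eta$ where $|u|\ge\rho$, and in particular where $|z|=R$.

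Apply Lemma 1 to $f(G)$. Fix the maps $S_j$ so that the basis condition of 2.4 still holds on $G$ with $\partial_tS_j(\cdot,0)$ in place of $\xi_j$. These maps do not depend on $M$.

**2.7.** Next we factor our map, over the band, through an entire map of rank less than $p$. Let $x''\in\mathbb C^{p-2}$ occupy the coordinates $k+1,\dots,n-1$. By Runge's theorem there is a holomorphic map $\mu:\Sigma\times\mathbb C^{p-2}\to\mathbb C^n$ with
$$\big|\mu(s,x'')-\psi\big(x(s,0)+(0,x'',0)\big)\big|\le1/M$$
for $s\in\Gamma$ and $x''$ in a small polydisc independent of $M$. Put $H=\varphi\circ\mu$. For small $c\in\mathbb C^k$, put
$$\Phi(s,x'',c)=S_1\big(S_2(\cdots S_k(H(s,x''),c_k)\cdots,c_2),c_1\big).$$

Suppose $|h(s)|\le3\eta/4$. At $(s,0,0)$, the value of $\Phi$ is within $O(1/M)$ of $f(x(s,0))$. By (1) and Cauchy's estimates, its differential is within $O(1/M)$ of the matrix with columns
$$u\,\partial_nf,\quad\partial_{k+1}f,\dots,\partial_{n-1}f,\quad\partial_tS_1,\dots,\partial_tS_k .$$
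By (2) this matrix is uniformly invertible. Thus $\Phi$ has a local inverse near $f(x(s,0))$. The radius of its domain and the bounds for its derivative are independent of $s$ and $M$. Inverses attached to nearby values of $s$ agree near that point.

Apply this inverse to $f(\Psi(\zeta)+v)$, where $\zeta$ has coordinates $(s,w)$ and $|v|\le1/M$. The result is $(s,0,0)+\Theta(\zeta,v)$, where $\Theta$ is holomorphic, $\Theta=O(1/M)$, and $\partial_v\Theta$ is invertible.

Choose a smooth strongly convex domain $\Omega$ with $K'\subset\Omega\Subset\{|w|<\rho_0\}$, and set
$$A=\Omega\cap\{h<\eta/2\},\qquad B=\Omega\cap\{h>-\eta/2\}.$$
Approximate $\Theta$ by maps holomorphic in $(s,w,v)\in\Sigma\times\mathbb C^{n-1}\times\mathbb C^n$. Apply Lemma 2 with $U_N=\Theta$ and with these approximations as $V_N$. For fixed $M$, we obtain an arbitrarily small holomorphic map $a:A\to\mathbb C^n$ such that $\Theta(\zeta,a(\zeta))$ extends holomorphically to $B$.

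Put $f_0=f\circ(\Psi+a)$ on $A$. We have obtained holomorphic maps
$$\varpi=(s',x''):B\to\Sigma\times\mathbb C^{p-2},\qquad c:B\to\mathbb C^k$$
such that
$$f_0=\Phi(\varpi,c),\qquad(s'-s,x'',c)=O(1/M)\qquad\text{on }A\cap B.\tag{3}$$
For $a$ small, $(\varpi,c)$ is a local biholomorphism at the points of $K'\cap A\cap B$.

**2.8.** We now pass from $f_0$ to $H\circ\varpi$ along rational curves. Choose $\rho'>1$ with $\{|z|\le R,\ |w|\le\rho'\}\subset\Omega$. Then choose a smooth strongly convex domain $\Omega'$ with $K'\subset\Omega'\Subset\Omega\cap\{|w|<\rho'\}$.

Put $\kappa=\eta/(20(k+1))$ and $h_j=5j\kappa$. Cover $\Omega'$ by its subsets
$$P_0=\{h<\kappa\},\qquad P_j=\{h_{j-1}-\kappa<h<h_j+\kappa\}\ \ (1\le j\le k),\qquad P_{k+1}=\{h>h_k-\kappa\}.$$
Only consecutive pieces meet. The unions of the even pieces and of the odd pieces satisfy the hypotheses of Lemma 2. Let $\delta$ be the corresponding constant.

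For a matrix $E(\zeta)$ holomorphic in $(s,w)\in\Sigma\times\mathbb C^{n-1}$, define
$$y_k(\zeta,v)=\varphi\big(\mu(\varpi(\zeta))+E(\zeta)v\big),\qquad y_{j-1}(\zeta,v)=S_j\big(y_j(\zeta,v),c_j(\zeta)\big).$$
The first map is defined for $\zeta\in B$. The others are defined for $\zeta\in A\cap B$ and small $v$. By (3), $y_0(\cdot,0)=f_0$.

We have $\partial_vy_0(\zeta,0)=D(\zeta)E(\zeta)$, where $D$ does not depend on $E$. The map $D$ is invertible for large $M$, because $c=O(1/M)$ and $d\varphi$ is invertible near $\psi(G)$. Choose $E$ by approximating $D^{-1}\circ df_{\Psi+a}$ on $\{|h|\le\eta/3,\ |w|\le\rho'\}$. We can then arrange that, on this set,
$$\big\|(df_{\Psi+a})^{-1}\partial_vy_0(\cdot,0)-\mathrm{Id}\big\|\le\delta.\tag{4}$$

For $1\le j\le k$, Runge's theorem with poles gives a rational function $g_j$ of $e^{s/L}$ such that
$$|g_j|<1/2\ \text{ on }\{|h-h_{j-1}|\le2\kappa\},\qquad|g_j|>2\ \text{ on }\{|h-h_j|\le2\kappa\}.$$
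For large $M$, (3) gives $|h(s')-h(s)|<\kappa/2$ on $A\cap B$. For a new large integer $N$, consider the families
$$\begin{cases}
f(\Psi(\zeta)+a(\zeta)+v)&\text{on }P_0,\\[2pt]
S_j\big(y_j(\zeta,v),\ c_j(\zeta)+g_j(s'(\zeta))^N\big)&\text{on }P_j,\quad1\le j\le k,\\[2pt]
y_k(\zeta,v)&\text{on }P_{k+1}.
\end{cases}\tag{5}$$
They are holomorphic near the closures of the pieces, for $v$ in a ball independent of $N$. The poles of $g_j$ cause no difficulty, since the second variable of $S_j$ ranges over $\mathbb P^1$.

The family on $P_j$ is within $O(2^{-N})$ of $y_{j-1}$ on its lower overlap. Since $S_j(y,\infty)=y$, it is within $O(2^{-N})$ of $y_j$ on its upper overlap. So the limiting families coincide on every overlap except $P_0\cap P_1$. There they coincide for $v=0$ and satisfy (4).

Lemma 2 gives holomorphic substitutions $v=v_N(\zeta)=O(2^{-N})$ on the pieces for which the maps (5) agree. They define a holomorphic map $F_N:\Omega'\to X$.

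This map is as $C^1$-close to $f$ on $K$ as we wish, provided that $M$ is large, then $a$ is small, and then $N$ is large. In particular it is non-degenerate. The distinguished boundary of $K'$ lies in $P_{k+1}$, where $F_N$ factors through $\varphi$. Thus $F_N$ is admissible on $K'$.

**2.9.** It remains to estimate $I(F_N,K'\setminus K)$. Cut $K'$ into the compact sets
$$Q_0=\{h\le0\},\qquad Q_j=\{h_{j-1}\le h\le h_j\}\ \ (1\le j\le k),\qquad Q_{k+1}=\{h\ge h_k\}.$$
Each $Q_j$ lies in $P_j$, so $dv_N=O(2^{-N})$ on it. We first let $N\to\infty$ with all other choices fixed.

On $Q_0$, the maps $F_N$ tend to $f_0$ in $C^1$. On $Q_{k+1}$ they tend in $C^1$ to $H\circ\varpi$, which has rank at most $p-1$. Hence $I(F_N,Q_{k+1})\to0$.

Let $1\le j\le k$, put $g=g_j\circ s'$, and let $F_N^0=S_j(y_j(\cdot,0),c_j+g^N)$. The spherical derivative of $g^N$ is
$$\sigma_N=\frac{N|g|^{N-1}|dg|}{1+|g|^{2N}}=O(N).$$
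Therefore $j_p(F_N)=j_p(F_N^0)+O(N^n2^{-N})$ on $Q_j$. Off the null set $\{|g|=1\}$, the maps $F_N^0$ converge locally uniformly to $y_{j-1}(\cdot,0)$ or to $y_j(\cdot,0)$. We claim that the functions $j_p(F_N^0)^q$ are uniformly integrable on $Q_j$.

*Case $p=n$.* Here $k=1$, and $F_N^0$ is the composition
$$\zeta\longmapsto(\varpi,c)\longmapsto\big(\varpi,\ c+g_1(s')^N\big)=(\varpi,t)\longmapsto S_1(H(\varpi),t).$$
The first map is fixed. The second has Jacobian $1$ off its poles. The third has Jacobian bounded uniformly in $t\in\mathbb C$, because it is holomorphic for $t\in\mathbb P^1$. Thus $j_n(F_N^0)$ is bounded independently of $N$.

*Case $p<n$.* The map $F_N^0$ is a fixed holomorphic function of $(\zeta,g^N)\in Q_j\times\mathbb P^1$. Only one of these variables depends on $N$, so $j_p(F_N^0)\le C(1+\sigma_N)$.

The level curves of $|g_j|$ have uniformly bounded length in compact subsets of $\Sigma$, being real algebraic curves of bounded degree in the variable $e^{s/L}$. Since $s'$ is a submersion, Fubini's theorem and the coarea formula give
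$$\int_{Q_j}\sigma_N\,d\lambda\le C\int_0^\infty\frac{Nt^{N-1}}{1+t^{2N}}\,dt=\frac{C\pi}2 .$$
As $q<1$, the claim follows.

Put $Q=Q_1\cup\dots\cup Q_k$. In both cases we obtain
$$\limsup_{N\to\infty}I(F_N,K'\setminus K)\le I(f_0,Q_0\setminus K)+\sum_{j=0}^kI\big(y_j(\cdot,0),Q\big).$$
By 2.7, each $y_j(\cdot,0)$ is locally a function of $\Psi+a$ whose derivative is bounded independently of $M$. For fixed $M$, the map $a$ is arbitrarily small. So, up to an arbitrarily small error, the right side is at most
$$C_0\int_{Q_0\setminus K}\|\Lambda^pd\Psi\|^q\,d\lambda+C_1\int_Q\|\Lambda^pd\Psi\|^q\,d\lambda,\tag{6}$$
where $C_1$ is independent of $M$.

For every Borel set $Z\subset\{|u|\le\rho,\ |w|\le\rho_0\}$ we have
$$\int_Z\|\Lambda^pd\Psi\|^q\,d\lambda\le C_n\lambda(Z)+o(1)\qquad(M\to\infty),\tag{7}$$
uniformly in $Z$, with $C_n$ depending only on $n$. This is clear for $p=n$, where the integrand is $1$.

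For $p<n$, the matrix $(d\Psi)^{-1}$ is bidiagonal, with diagonal entries $1$ and subdiagonal entries $-\alpha_j$, where $\alpha_j=(M/\rho)(x_j/\rho)^{M-1}$. The minors of $d\Psi$ are, up to sign, minors of this matrix. Hence
$$\|\Lambda^pd\Psi\|^q\le C_n\prod_{j<n}(1+|\alpha_j|^q).$$
Now $\Psi$ preserves volume and maps $Z$ into $\overline\Delta_{\rho_M}$. The integral of $|\alpha_j|^q$ over the disc $|x_j|\le\rho_M$ is $O(M^{q-1})$. This proves (7).

Finally, $\lambda(Q)\to0$ by (1), and $\lambda(Q_0\setminus K)\le\pi^n(\rho_M^{2n}-1)$. Thus (6) is at most
$$C_0C_n\pi^n(\rho^{2n}-1)+o(1).$$
The constant $C_0$ was fixed before $\rho$. Choosing $\rho$ close to $1$, then $M$ large, then $a$ small, and finally $N$ large proves Proposition 2 and Theorem 4. ∎

**2.10.** The same construction, with fewer steps, treats $p=1$.

**Proposition 3.** *If $X$ is rationally connected and $0<q<1$, there is a non-degenerate map $F:\mathbb C^n\to X$ with $j_1(F)\in L^q(\mathbb C^n)$.*

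**Proof.** Apply Lemma 1 with $k=n$ at a point $y_*\in X^\circ$, and put
$$\Phi(c)=S_1(\cdots S_n(y_*,c_n)\cdots,c_1).$$
This map embeds a neighbourhood of a small closed ball $\overline{\mathcal D}$ centred at $0$. We take the ball so small that the composition is also a local biholomorphism in the variable $y_*$, for $c\in\overline{\mathcal D}$. Let $\varphi$ now denote a local chart with $\varphi(0)=y_*$. Call a non-degenerate map admissible on $K$ if it sends the distinguished boundary into $\Phi(\mathcal D)$.

Proposition 2 holds with this definition and $p=1$. Choose $\rho$ and $\mathcal V$ with $f(\mathcal V)\subset\Phi(\mathcal D)$, and keep the automorphism of 2.5. No perturbation is needed. Take $h(s)=\operatorname{Re}s-\frac12\log(\rho\rho_1)$ and a small fixed $\eta$. In place of 2.7, take
$$a=0,\qquad\mu=0,\qquad H=y_*,\qquad s'=s,\qquad c=\Phi^{-1}\circ f\circ\Psi\ \text{ on }A\cap B.$$

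Paragraphs 2.8 and 2.9 use $c$ only on $A\cap B$, and now evaluate $\varphi$ only at the small vectors $Ev$. Their construction and estimates therefore apply. On $P_{k+1}$ the maps $F_N$ tend to the constant $y_*\in\Phi(\mathcal D)$, so they are admissible on $K'$.

Start the induction of 2.1 with $\varphi$ on a small polydisc. Its limit is the required map. ∎

## 3. Maps of finite degree

**Proof of Theorem 1.** The manifold $X$ is uniruled exactly when $m<n$. Condition 3 implies condition 2. Condition 2 implies condition 1, by Proposition 1 with $p=n$ and $q=2$. Under condition 1, apply Theorem 4 with $p=n$, $q=2$ and $\chi=1$. This gives condition 3 and the density statement. ∎

**Proof of Theorem 2.** A surjection is non-degenerate by Sard's theorem, so the second assertion follows from Theorem 1. Suppose that $X$ is uniruled.

Cover $X$ by the interiors of finitely many closed coordinate polydiscs whose volumes add up to less than $1+\varepsilon$. To do so, use Vitali's theorem to cover all but a set of small volume by finitely many disjoint polydiscs. Then cover the compact remainder by small polydiscs of small total volume.

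Parametrize the $i$-th polydisc by $\{|z-3i|\le1,\ |w|\le1\}$, where $i$ runs over finitely many positive integers. These sets are disjoint and their union is polynomially convex. The parametrizations extend to a continuous map $\mathbb C^n\to X$. By the Oka principle with approximation [7, Theorem 5.4.4], an entire map $\varphi_0$ approximates all of them on a neighbourhood of this union.

Join the open discs in the $z$-plane by a thin rectangle along the real axis, obtaining a bounded simply connected domain $D$. If the approximation is close and the rectangle is thin, the restriction of $\varphi_0$ to $D\times\{|w|<1\}$ has two properties:

- Its volume, counted with multiplicity, is less than $1+\varepsilon$.
- Every point of $X$ has a preimage at which the differential is invertible.

Compose with a Riemann map onto $D$ in the first variable, and shrink the resulting polydisc slightly. By compactness of $X$, we get a map holomorphic near a compact polydisc $K$ which has both properties on the interior of $K$. Both are stable under $C^1$-small perturbations on $K$.

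Approximate this map by an entire map, using the Oka property again. Then apply Theorem 4 with $p=n$ and $q=2$ to make the volume outside $K$ sufficiently small. The resulting map is surjective and has degree less than $1+\varepsilon$. ∎

**Proof of Theorem 3.** If $p\le m$, Proposition 1 excludes integrability. If $p>m$, use Theorem 4 when $p\ge2$, and Proposition 3 when $p=1$. ∎
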